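\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Spectral gap on origami surfaces via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arzhantseva, Kielak, de Laat, and
Sawicki that two multi-twists act with spectral gap on every origami
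surface. It uses only cosine series on a square and Stokes' theorem on a
cylinder, and it determines the gap up to a universal factor. A variant of
the method proves their conjecture on affine groups of arbitrary
translation surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A group action has spectral gap if no function of mean zero is close to
being invariant. This quantitative form of ergodicity lies behind the
expanders of Margulis \cite{Mar} and Gabber--Galil \cite{GG}, which come
from shears of the torus, and behind Vigolo's general construction of
expanders from actions \cite{Vig}.

Let $G$ be a group with a finite generating set $S$, acting by
measure-preserving transformations on a finite measure space $(X,\mu)$.
We write $L^2_0(X)$ for the square-integrable functions of mean zero, and
$\|\cdot\|$ for the $L^2$-norm.

\begin{defn}[Spectral gap]\label{def:gap}
The action has \emph{spectral gap} if there is $\kappa>0$ such that
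\[
  \sum_{s\in S}\|f\circ s-f\|\geqslant\kappa\|f\|
  \qquad\text{for all } f\in L^2_0(X).
\]
\end{defn}

Arzhantseva, Kielak, de Laat, and Sawicki found the first continuous
actions with this property on surfaces of higher genus. Their surfaces are
origamis, that is, translation surfaces tiled by unit squares. The purpose
of this article is to give a direct proof of their main theorem.

\begin{thmA}[\cite{AKLS}]\label{thm:A}
Every origami surface carries an action of the free group $\F_2$ by
measure-preserving Lipschitz homeomorphisms that has spectral gap and is
expanding in measure.
\end{thmA}

We use the same actions as \cite{AKLS}. They are generated by a horizontal
and a vertical multi-twist, $a$ and $b$, which depend on a shear
parameter~$k$. The proof covers every admissible $k$, and it also gives the
size of the gap. In Definition~\ref{def:gamma} we attach to an origami a
number $\gamma$, the spectral gap of a finite problem that only records how
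the squares are glued.

\begin{thmA}\label{thm:B}
For every origami surface with $m$ squares and every admissible $k$, the
best constant $\kappa$ for the generators $a,b$ satisfies
\[
  \frac1{64m}\leqslant\frac{\gamma}{64}\leqslant\kappa\leqslant4\gamma .
\]
\end{thmA}

The proof in \cite{AKLS} has four stages. Spectral gap on the torus is
obtained from the Fourier transform, ping-pong on $\Z^2$, and a discrete
Cheeger inequality. The action on the origami is shown to be ergodic.
Measure expansion is lifted from the torus by way of strong ergodicity,
using results of Schmidt \cite{Sch} and Ab\'ert--Elek \cite{AE}. Finally,
measure expansion is converted into spectral gap, which rests on
\cite{Ros,Sch}.

We need none of these stages, not even the result for the torus. We expand
a function in cosines on each square and split it into a part that
oscillates mainly horizontally and a part that oscillates mainly
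vertically. By Stokes' theorem, a power of $a$ moves the first part almost
orthogonally to itself, and a power of $b$ does the same to the second. This
gives two linear inequalities, and their sum is the spectral gap. The whole
argument consists of Lemmas~\ref{lem:stokes} and~\ref{lem:three} and
Theorem~\ref{thm:main}.

Splitting frequencies into cones is the classical method on the torus; see
\cite{GG}, and the work of Burger \cite{Bur} and Shalom \cite{Sha} on
relative property~(T). There the shears permute the characters, whereas
multi-twists do not permute our cosines. Lemma~\ref{lem:stokes} makes up
for this. It is close in spirit to Thomine's decay of correlations for a
shear of the torus \cite[\S2.5.1]{Tho}, and the vanishing of the integral of
a Jacobian that we use to prove it is standard.

\smallskip

The last section is independent of the rest. There we replace cosine series
by the Hodge decomposition and treat the group $\Aff^+(\Sigma)$ of
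orientation-preserving affine homeomorphisms of any closed connected
translation surface $\Sigma$.

\begin{thmA}\label{thm:C}
If the derivatives of $h,h'\in\Aff^+(\Sigma)$ are hyperbolic and have no
common eigendirection, then the group generated by $h$ and $h'$ acts on
$\Sigma$ with spectral gap.
\end{thmA}

This confirms the conjecture stated in the introduction of \cite{AKLS}.

\begin{corA}\label{cor:D}
The action of $\Aff^+(\Sigma)$ on $\Sigma$ has spectral gap whenever this
group is finitely generated and not virtually cyclic.
\end{corA}

The closest result known to us is due to Judge and Southerland \cite{JS}.
When the Veech group is a lattice, they deduce a spectral gap for the
induced action of $\SL_2(\R)$ from a theorem of Avila and Gou\"ezel
\cite{AG}. Cohomology has also been used to study the correlations of a
single pseudo-Anosov map, by Faure, Gou\"ezel, and Lanneau \cite{FGL} and by
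Forni \cite{For}.

\section{Preliminaries}

All functions are real-valued. The inequality in Definition~\ref{def:gap}
passes to complex functions, with the same constant, by Minkowski's
inequality applied to real and imaginary parts.

\subsection{Origami surfaces and multi-twists}

\begin{defn}[Origami]
Let $\sigma,\tau$ be permutations of $\{1,\dots,m\}$ that generate a
transitive group. The associated \emph{origami surface} $\Sigma$ is made of
unit squares $P_1,\dots,P_m$, glued by translations so that $P_{\sigma(i)}$
lies to the right of $P_i$ and $P_{\tau(i)}$ lies on top of $P_i$. It
carries the flat length metric and the area measure~$\mu$.
\end{defn}

The squares in a cycle of $\sigma$ of length $\ell$ form a \emph{horizontal
cylinder} $(\R/\ell\Z)\times[0,1]$. We obtain $\Sigma$ by gluing these
cylinders along their boundaries, so an element of $L^2(\Sigma)$ is just an
$L^2$-function on each of them. In the same way, the cycles of $\tau$ give
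\emph{vertical cylinders} $[0,1]\times(\R/\ell\Z)$.

Call an integer $k\geqslant2$ \emph{admissible} if it is divisible by the
orders of $\sigma$ and $\tau$. Fix such a $k$ and put
\begin{align*}
  a(x,y)&=(x+ky,\,y) &&\text{on each horizontal cylinder,}\\
  b(x,y)&=(x,\,y+kx) &&\text{on each vertical cylinder.}
\end{align*}
Each map is the identity on the boundaries of its cylinders, so it defines
a homeomorphism of $\Sigma$. The maps $a^{\pm1},b^{\pm1}$ preserve area and
stretch paths by a factor of at most $1+k$. Thus $a$ and $b$ define an
action of $\F_2$ by measure-preserving Lipschitz homeomorphisms. This is the
action of \cite[\S4.3]{AKLS}; such pairs of multi-twists go back to Thurston
\cite{Thu} and Veech \cite{Vee}.

\subsection{Functions that are constant on squares}

We identify a vector $w\in\R^m$ with the function equal to $w_i$ on $P_i$.
Let $w_\sigma$ and $w_\tau$ be obtained by averaging $w$ over each
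horizontal and each vertical cylinder, respectively. Then
$w_\sigma\circ a=w_\sigma$ and $w_\tau\circ b=w_\tau$.

\begin{defn}[Combinatorial gap]\label{def:gamma}
Let $\gamma$ be the largest number in $[0,1]$ such that
\begin{equation}\label{eq:gamma}
  \|w-w_\sigma\|^2+\|w-w_\tau\|^2\geqslant\gamma^2\|w\|^2
  \qquad\text{for all $w\in\R^m$ of mean zero.}
\end{equation}
\end{defn}

If the left-hand side vanishes, then $w$ is invariant under $\sigma$ and
$\tau$, hence constant, hence zero. As $\R^m$ is finite-dimensional, it
follows that $\gamma>0$.

\section{Two estimates for a multi-twist}

\begin{defn}[Horizontal function]
A function $u\in L^2(\Sigma)$ is \emph{horizontal} if there is a Lipschitz
function $\varphi$ on each horizontal cylinder such that
\[
  \varphi_x=u\qquad\text{and}\qquad\|\varphi_y\|\leqslant\|u\|.
\]
Here subscripts denote partial derivatives and the norms are taken over all
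of~$\Sigma$. The functions $\varphi$ need not agree where cylinders meet.
\end{defn}

\begin{lem}\label{lem:stokes}
If $u$ is horizontal and $n\geqslant1$, then
$|\ip{u\circ a^n}{u}|\leqslant\dfrac{2}{nk}\|u\|^2$.
\end{lem}

\begin{proof}
Let $\varphi$ be smooth on a horizontal cylinder $C$, and let
$\psi=\varphi\circ a^n$. Since $\psi=\varphi$ on the two boundary circles,
Stokes' theorem gives
\[
  \int_C(\psi_x\varphi_y-\psi_y\varphi_x)\,d\mu
  =\int_C d\psi\wedge d\varphi
  =\int_{\partial C}\varphi\,d\varphi=0 .
\]
Substitute $\psi_x=\varphi_x\circ a^n$ and
$\psi_y=nk\,\varphi_x\circ a^n+\varphi_y\circ a^n$, and sum over the
cylinders:
\[
  nk\,\ip{\varphi_x\circ a^n}{\varphi_x}
  =\ip{\varphi_x\circ a^n}{\varphi_y}-\ip{\varphi_y\circ a^n}{\varphi_x}.
\]
This identity extends to Lipschitz $\varphi$, since such a function can be
approximated by smooth ones with first derivatives converging in $L^2$. The
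right-hand side is at most $2\|\varphi_x\|\|\varphi_y\|$ in absolute value.
\end{proof}

We deduce that a function that is almost invariant under $a$ cannot be
dominated by a horizontal part. All that matters about the constants below
is that $6<7$.

\begin{lem}\label{lem:three}
Let $f=u+v+c$, where $u$ is horizontal, $v\perp u$, and $c\circ a=c$. Then
\[
  7\|u\|\leqslant6\|v\|+64\|f\circ a-f\| .
\]
\end{lem}

\begin{proof}
We may assume that $c=0$ and $u\neq0$. Let $T$ be the unitary operator of
composition with $a^8$, and put
\[
  z=Tu+T^{-1}u,\qquad
  \eps=\|Tf-f\|=\|T^{-1}f-f\|\leqslant8\|f\circ a-f\|.
\]
Since $k\geqslant2$, Lemma~\ref{lem:stokes} gives
\[
  \ip uz=2\ip{Tu}u\leqslant\tfrac14\|u\|^2,\qquad
  \|z\|^2=2\|u\|^2+2\ip{T^2u}u\leqslant\tfrac94\|u\|^2 .
\]
Using $\ip fu=\|u\|^2$, we obtain
\[
  2\|u\|^2-2\eps\|u\|\leqslant\ip{Tf+T^{-1}f}{u}=\ip uz+\ip vz
  \leqslant\tfrac14\|u\|^2+\tfrac32\|u\|\|v\| .
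\]
Hence $7\|u\|\leqslant6\|v\|+8\eps$.
\end{proof}

Exchanging $x$ and $y$, we get a notion of \emph{vertical} function, for
which both lemmas hold with $b$ in place of $a$.

\section{Spectral gap on origami surfaces}

\subsection{The main inequality}

\begin{thm}\label{thm:main}
Every $f\in L^2_0(\Sigma)$ satisfies
$\gamma\|f\|\leqslant64\big(\|f\circ a-f\|+\|f\circ b-f\|\big)$.
\end{thm}

\begin{proof}
The functions $\cos(\pi px)\cos(\pi qy)$, for integers $p,q\geqslant0$, form
an orthogonal basis of $L^2([0,1]^2)$. By density, we may assume that $f$ is
a finite linear combination of them on each square. Write
\[
  f=u+v+w,
\]
where $w$ collects the terms with $p=q=0$, where $u$ collects the other
terms with $p\geqslant q$, and where $v$ collects those with $p<q$. The
functions $u$ and $v$ are orthogonal to each other and to $\R^m$, and
$w\in\R^m$ has mean zero. Put
\[
  U=u+(w-w_\sigma),\qquad V=v+(w-w_\tau).
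\]
Then $\|u\|\leqslant\|U\|$ and $\|v\|\leqslant\|V\|$.

We claim that $U$ is horizontal. On a square where
$u=\sum c_{pq}\cos(\pi px)\cos(\pi qy)$, set
\[
  \varphi=\sum\frac{c_{pq}}{\pi p}\sin(\pi px)\cos(\pi qy),
  \quad\text{so that}\quad
  \varphi_y=-\sum\frac qp\,c_{pq}\sin(\pi px)\sin(\pi qy).
\]
As $\varphi$ vanishes on the vertical sides of all squares, it is Lipschitz
on each horizontal cylinder. We have $\varphi_x=u$, and
$\|\varphi_y\|\leqslant\|u\|$ by orthogonality, because $q\leqslant p$. On
each horizontal cylinder, $w-w_\sigma$ depends only on $x$ and has mean
zero, so it is the derivative of a Lipschitz function $\theta$ of
$x\in\R/\ell\Z$. Now $(\varphi+\theta)_x=U$ and
$\|(\varphi+\theta)_y\|=\|\varphi_y\|\leqslant\|U\|$, which proves the
claim. In the same way, $V$ is vertical.

Apply Lemma~\ref{lem:three} to $f=U+v+w_\sigma$, and its vertical version to
$f=V+u+w_\tau$:
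\begin{align*}
  7\|U\|&\leqslant6\|V\|+64\|f\circ a-f\|,\\
  7\|V\|&\leqslant6\|U\|+64\|f\circ b-f\|.
\end{align*}
Adding these gives
$\|U\|+\|V\|\leqslant64\big(\|f\circ a-f\|+\|f\circ b-f\|\big)$. Finally, by
\eqref{eq:gamma},
\[
  \|U\|^2+\|V\|^2=\|u\|^2+\|v\|^2+\|w-w_\sigma\|^2+\|w-w_\tau\|^2
  \geqslant\gamma^2\|f\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:main} gives spectral gap with $\kappa=\gamma/64>0$.
Expansion in measure means that, for $S=\{1,a^{\pm1},b^{\pm1}\}$ and some
$c>0$, every measurable set $A$ with $0<\mu(A)\leqslant\mu(\Sigma)/2$
satisfies $\mu(SA)\geqslant(1+c)\mu(A)$. It follows in the usual way. The
function $f=\mathbf 1_A-\mu(A)/\mu(\Sigma)$ has mean zero and
$\|f\|^2\geqslant\mu(A)/2$. So, for one of $s=a$ and $s=b$,
\[
  2\mu(s^{-1}A\smallsetminus A)=\|f\circ s-f\|^2
  \geqslant\tfrac14\kappa^2\|f\|^2\geqslant\tfrac18\kappa^2\mu(A),
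\]
and we may take $c=\kappa^2/16$.
\end{proof}

\subsection{The size of the gap}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The middle inequality is Theorem~\ref{thm:main}. The last one is trivial if
$\gamma=1$. If $\gamma<1$, some $w\neq0$ gives equality in \eqref{eq:gamma}.
Then $\|w\circ a-w\|\leqslant2\|w-w_\sigma\|\leqslant2\gamma\|w\|$, and
likewise for $b$, so $\kappa\leqslant4\gamma$.

For the first inequality, join each square to the two cylinders that contain
it. This defines a connected graph with $2m$ edges. Given $w$ of mean zero,
label each square by its value and each cylinder by its average. The
left-hand side $D$ of \eqref{eq:gamma} is the sum of the squared differences
of labels along the edges. The Cauchy--Schwarz inequality along a simple
path gives $(w_i-w_j)^2\leqslant2mD$. Therefore
$\|w\|^2=\frac1{2m}\sum_{i,j}(w_i-w_j)^2\leqslant m^2D$, and
$\gamma\geqslant1/m$.
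\end{proof}

\begin{ex}
If $\sigma$ is an $m$-cycle, then $w_\sigma=0$ in \eqref{eq:gamma}, so
$\gamma=1$ and $\kappa\geqslant1/64$. This happens in every genus $g$. Take
$m=2g-1$, with $\sigma(i)=i+1$ and $\tau(i)=-i$ modulo $m$. The commutator
of $\sigma$ and $\tau$ is an $m$-cycle, so the tiling has one vertex and
Euler characteristic $1-m=2-2g$.

At the other extreme are the staircases of \cite{AKLS}, where $m=2g-1>1$,
$\sigma=(1\;2)(3\;4)\cdots$ and $\tau=(2\;3)(4\;5)\cdots$. Testing
\eqref{eq:gamma} on $w_i=i-g$ gives $\gamma^2\leqslant6/(m^2+m)$, so their
gap is of order exactly $1/m$.
\end{ex}

\section{Spectral gap on translation surfaces}

\subsection{Closed and exact forms}

Let $\Sigma$ be a closed connected translation surface, and let
$\Sigma^\circ$ be the complement of its singular and marked points. In the
space of real square-integrable $1$-forms, let $E$ be the closure of
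$\{d\varphi:\varphi\in C_c^\infty(\Sigma^\circ)\}$, and let
\[
  Z=\Big\{\alpha:\int_\Sigma\alpha\wedge\beta=0
  \text{ for all }\beta\in E\Big\}.
\]
Affine maps preserve $E$ under pull-back, and $E\subseteq Z$ by Stokes'
theorem.

We use the Hodge decomposition on a compact Riemann surface: the space of
square-integrable $1$-forms is the orthogonal sum $E\oplus{*E}\oplus H$,
where the space $H$ of harmonic forms is finite-dimensional
\cite[\S II.3 and \S III.2]{FK}. (There $E$ is defined using all smooth
functions on $\Sigma$. Logarithmic cut-offs at the finitely many removed
points show that the closure is the same.) Thus $Z=E\oplus H$.

We write $\alpha_n\approx E$ if the distance from $\alpha_n$ to $E$ tends to
zero, and similarly for~$Z$. For bounded sequences,
\begin{equation}\label{eq:wedge}
  \alpha_n\approx E\ \text{ and }\ \beta_n\approx Z
  \quad\Longrightarrow\quad\int_\Sigma\alpha_n\wedge\beta_n\to0 .
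\end{equation}

\subsection{Almost invariant functions}

Let $h\in\Aff^+(\Sigma)$ have hyperbolic derivative. Choose linear
coordinates $x,y$ such that $h^*dx=\lambda\,dx$ and
$h^*dy=\lambda^{-1}dy$, with $|\lambda|>1$.

\begin{lem}\label{lem:hyp}
Suppose that $\|f_n\|=1$ and $\|f_n\circ h-f_n\|\to0$. Then there are
$u_n\in L^2(\Sigma)$ such that
\[
  \|u_n\|^2\leqslant\ip{f_n}{u_n},\qquad
  u_n\,dx\approx E,\qquad(f_n-u_n)\,dy\approx Z .
\]
\end{lem}

\begin{proof}
We drop the index $n$ and use the equivalent Hilbert norm
$\|p\,dx+q\,dy\|^2=\|p\|^2+\|q\|^2$ on forms. Let $\alpha=u\,dx+q\,dy$ be
the orthogonal projection of $f\,dx$ onto $E$. Then
$\ip fu=\|u\|^2+\|q\|^2$, and in particular $\|u\|\leqslant1$. The form
\[
  \lambda^{-1}h^*\alpha=(u\circ h)\,dx+\lambda^{-2}(q\circ h)\,dy
\]
also lies in $E$, so it is no closer to $f\,dx$ than $\alpha$ is. Hence
\[
  (1-\lambda^{-4})\|q\|^2\leqslant\|f-u\circ h\|^2-\|f-u\|^2
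  =2\ip{f\circ h-f}{u\circ h}\to0 .
\]
Thus $q\to0$, and $u\,dx\approx E$. Moreover, $(f-u)\,dx-q\,dy$ is
orthogonal to $E$, which says precisely that $q\,dx+(f-u)\,dy\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that there is no spectral gap. Then there are unit vectors
$f_n\in L^2_0(\Sigma)$ satisfying the hypothesis of Lemma~\ref{lem:hyp} for
both $h$ and $h'$. Let $x,y,u_n$ correspond to $h$, and let $x',y',u_n'$
correspond to $h'$. As there is no common eigendirection, $dx\wedge dx'$ and
$dx\wedge dy'$ are non-zero constant multiples of the area form. Pairing
$u_n\,dx$ with $u_n'\,dx'$ and with $(f_n-u_n')\,dy'$ in \eqref{eq:wedge},
we get $\ip{u_n}{u_n'}\to0$ and $\ip{u_n}{f_n-u_n'}\to0$. So
$\|u_n\|^2\leqslant\ip{f_n}{u_n}\to0$, and therefore $f_n\,dy\approx Z$. The
same argument with $h^{-1}$ in place of $h$ gives $f_n\,dx\approx Z$.

Pass to a subsequence along which $f_n$ converges weakly to some
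$f\in L^2_0(\Sigma)$. Then $f\,dx$ and $f\,dy$ lie in $Z$, which means that
both distributional derivatives of $f$ vanish on the connected surface
$\Sigma^\circ$. Hence $f=0$. Since $H$ is finite-dimensional, the
$H$-component of $f_n\,dx$ tends to zero in norm, so $f_n\,dx\approx E$. By
\eqref{eq:wedge}, $\int_\Sigma f_n^2\,dx\wedge dy\to0$, contradicting
$\|f_n\|=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The surface is not an unmarked torus, whose affine group is uncountable. So
the derivative map $\Aff^+(\Sigma)\to\SL_2(\R)$ has finite kernel and
discrete image; this is \cite[\S2]{Vee} in higher genus, and it is clear for
a marked torus. The image is not virtually cyclic, so it is a non-elementary
Fuchsian group. Such a group contains two hyperbolic elements without a
common fixed point at infinity \cite[Theorem~5.1.3]{Bea}, that is, without a
common eigendirection. Apply Theorem~\ref{thm:C} to preimages $h,h'$ of
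these elements, and include $h$ and $h'$ in a finite generating set of
$\Aff^+(\Sigma)$. By the triangle inequality, spectral gap does not depend
on the choice of that set.
\end{proof}

\end{document}
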